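\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf ON THE UNIQUENESS OF KMS FUNCTIONS\\[2mm] FOR THE MINIMAL MODELS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
We prove that, in every unitary minimal model and at each fixed temperature, the KMS condition, the exchange algebra and a short-distance bound determine each thermal $2n$-point function of the order parameter $\phi_{2,2}$ up to a constant factor. In the model $M(p,p')$ the two-point equations have at least $((p-p')^2+1)/2$ independent solutions, so uniqueness holds exactly for the unitary models. We also find all solutions of the two-point equations of the fundamental field for the $SU(N)$ current algebras and their diagonal cosets, which include the unitary $W_N$ minimal models.
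\end{abstract}
\end{titlepage}

A thermal correlation function of a chiral field theory has two quasi-periods. One comes from the center of the conformal group. The other comes from the Kubo--Martin--Schwinger (KMS) condition \cite{HHW}, which links it to Tomita--Takesaki theory. Lima-Santos and Utiel \cite{LU} combined both with the exchange algebra \cite{RS} to obtain functional equations for the two-point function. They exhibited a solution in theta functions for the critical Ising model and related its modular behaviour to that of the characters. They also proposed these equations as a way of computing thermal functions in general. This requires that there be no other solutions, which was not shown even for the Ising model.

In this letter we decide the question for the order parameter of all minimal models. Much is known in the opposite direction. There are closed formulas for the $U(1)$ current algebra \cite{BMT} and the Ising model \cite{DSZ}, and integral representations for the minimal models \cite{Int}. Huang \cite{H1} proved that the Gibbs traces of a rational theory satisfy the functional equations and are modular covariant. The closest uniqueness results known to us use further input: modular covariance and degeneration of the torus in \cite{MMS,ES}, or the algebra of observables in \cite{LT}. Here the temperature is fixed, and a solution is not assumed to be positive, to come from a state, or to obey a differential equation.

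Let $3\le p<p'$ be coprime and put $v=p'-p$. The minimal model $M(p,p')$ is unitary if and only if $v=1$. Its sectors are $a=(r,s)\sim(p-r,p'-s)$, with $0<r<p$, $0<s<p'$ and
\[
h_{r,s}=\frac{(p'r-ps)^2-v^2}{4pp'} .
\]
The order parameter $A=\phi_{2,2}$ has dimension $h=3v^2/(4pp')$. For $M(3,4)$ it is the Ising spin. It connects $a=(r,s)$ to the adjacent sectors $b=(r\pm1,s\pm1)$ through nonzero chiral vertex operators $A_{ab}(z)=e^{2\pi izL_0}A_{ab}(0)e^{-2\pi izL_0}$. Their products converge for $\im z_1<\im z_2$ and, continued through $0<z_1-z_2<1$, obey the exchange algebra
\begin{equation}\label{exch}
A_{ab}(z_1)A_{ba'}(z_2)=\sum_{b'}R^{(a,a')}_{bb'}A_{ab'}(z_2)A_{b'a'}(z_1).
\end{equation}
With $z=z_2-z_1$ and $0\le\arg z\le\pi$, the operator product expansion is
\begin{equation}\label{ope}
A_{ab}(z_1)A_{ba'}(z_2)=\sum_Y w^Y_{aba'}\,z^{h_Y-2h}\big(Y_{aa'}(z_1)+O(z)\big).
\end{equation}
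The channel $Y$ runs over those of $(1,1),(1,3),(3,1),(3,3)$ that the fusion rules allow. Their dimensions $0$, $1-2v/p'$, $1+2v/p$, $2v^2/(pp')$ are distinct modulo integers. For fixed $a,a'$ the vectors $w^Y=(w^Y_{aba'})_b$ form a basis, and (\ref{exch}) gives $Rw^Y=e^{i\pi(h_Y-2h)}w^Y$. The vacuum channel occurs only for $a=a'$. All its coefficients $\alpha_{ab}=w^{(1,1)}_{aba}$ are nonzero, by rigidity of the category of sectors \cite{H2}.

Fix $\tau$ in the upper half-plane and put $q=e^{2\pi i\tau}$, $\Lambda=\mathbb Z+\tau\mathbb Z$ and $\tilde L_0=L_0-c/24$. Inverse temperature $\beta$ corresponds to $2\pi i\tau=-\beta$. The Gibbs traces
\begin{equation}\label{trace}
F_{a_0\dots a_{2n-1}}(z_1,\dots,z_{2n})
=\Tr\big(q^{\tilde L_0}A_{a_0a_1}(z_1)\cdots A_{a_{2n-1}a_0}(z_{2n})\big)
\end{equation}
form a vector $F$ indexed by closed paths of adjacent sectors. We use the following theorem \cite{H1}, valid for any rational $C_2$-cofinite chiral algebra of CFT type. Traces of products of chiral vertex operators converge in
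\[
D:\quad \im z_1<\dots<\im z_{2n}<\im z_1+\im\tau .
\]
They continue analytically along every path on which $z_i-z_j\notin\Lambda$. Exchange relations and product expansions may be applied under the trace, and the resulting expansions converge.

The center of the conformal group, the KMS condition and the exchange algebra therefore give
\begin{align}
F(\dots,z_j+1,\dots)&=K_j\,F(\dots,z_j,\dots),\label{center}\\
F_{a_0a_1\dots a_{2n-1}}(z_1,\dots,z_{2n})&=F_{a_1\dots a_{2n-1}a_0}(z_2,\dots,z_{2n},z_1+\tau),\label{kms}\\
F(\dots,z_j,z_{j+1},\dots)&=R_j\,F(\dots,z_{j+1},z_j,\dots).\label{braid}
\end{align}
Here $K_j$ is diagonal with entries $e^{2\pi i(h_{a_{j-1}}-h_{a_j})}$, $R_j$ acts on the index $a_j$, and (\ref{braid}) holds on $0<z_j-z_{j+1}<1$. By a \emph{solution} we mean any holomorphic vector function on $D$ which continues along all the above paths and satisfies (\ref{center})--(\ref{braid}). The short-distance bound is
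\begin{equation}\label{bound}
|F|\le {\rm const}\prod_{i<j}{\rm dist}(z_i-z_j,\Lambda)^{-2h}\qquad\hbox{on }D.
\end{equation}
Rescaling the $A_{ab}$ only rescales the components of $F$, so their normalization is immaterial.

\medskip\noindent{\bf Theorem 1.} {\it The following hold for every $\tau$.

(i) If $v=1$ and $n\ge1$, the trace (\ref{trace}) is a nonzero solution obeying (\ref{bound}). Every solution obeying (\ref{bound}) is a constant multiple of it.

(ii) For any $v$, the two-point equations have at least $(v^2+1)/2$ linearly independent solutions which depend only on $z=z_2-z_1$ and are $O(|z|^{h_Y-2h})$ in each channel $Y$.}
\medskip

For $v=1$ all $h_Y$ are nonnegative, so the behaviour in (ii) implies (\ref{bound}). Thus the equations and the exponents of (\ref{ope}) determine the two-point function up to a factor if and only if the model is unitary.

For a function of $z=z_2-z_1$ the equations read
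\begin{equation}\label{two}
F(z+1)=KF(z),\qquad F(\tau-z)=JF(z),\qquad F(-z)=RF(z),
\end{equation}
where $K=K_2$, $R=R_1$, $(JF)_{ab}=F_{ba}$, and $0<z<1$ in the last one. They imply $F(z+\tau)=MF(z)$ with $M=JR$. The pair $(K,M)$ is the system considered in \cite{LU}. In what follows, functions of $z$ are multivalued on $\mathbb C\setminus\Lambda$ with a fixed branch on $0<\im z<\im\tau$. Equations for $z\to z+\tau$ are imposed on $0<z<1$, and estimates at $z=0$ are meant in every sector of finite opening.

We shall first solve the corresponding system for current algebras, where a chemical potential is available. A solution for a minimal model will then map solutions at level $k+1$ to solutions at level $k$, for all chemical potentials at once, and this will determine it.

Consider the $SU(N)$ current algebra at level $k\ge1$, with $N\ge2$ and $\kappa=k+N$. Its sectors $H_\lambda$ are labelled by a set $I_k$ of $d_k=\binom{N+k-1}{N-1}$ weights. Let $\epsilon_1,\dots,\epsilon_N$ be the weights of $\mathbb C^N$. An \emph{edge} is a pair $e=(\lambda,\nu)$ in $I_k$ with $\nu=\lambda+\epsilon_j$ for some $j$. For given $j$ this requires one specified affine Dynkin label of $\lambda$ to be positive, so there are $Nd_{k-1}$ edges.

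To each edge belong a vector primary field $\psi^i_e(z):H_\lambda\to H_\nu$, $i=1,\dots,N$, and a conjugate field $\psi^{*i}_e(z):H_\nu\to H_\lambda$. Both are unique up to a factor and have dimension $\Delta=(N^2-1)/(2N\kappa)$. They satisfy
\[
\psi^i_e(z)\psi^{*i}_e(0)=\sum_fM_{ef}\,\psi^{*i}_f(0)\psi^i_f(z),\qquad 0<z<1,
\]
where $f$ starts at the end of $e$ and $M$ is invertible \cite{TK}. Let $K$ be diagonal with entries $e^{2\pi i(h_\nu-h_\lambda)}$. For $u=(u_1,\dots,u_N)$ in the complex Cartan algebra, $\sum u_i=0$, put
\[
F^i_e(z;u)=\Tr\big(q^{\tilde L_0}e^{2\pi iu}\psi^{*i}_e(0)\psi^i_e(z)\big),\qquad
\chi_\lambda(u)=\Tr_{H_\lambda}\big(q^{\tilde L_0}e^{2\pi iu}\big).
\]

Huang's theorem extends to these traces. For rational $u$, the operator $e^{2\pi iu}$ commutes with the product of the parafermion algebra and a suitable lattice algebra. This product is rational and $C_2$-cofinite \cite{Para}, so the theorem applies to each of the finitely many eigenspaces of $e^{2\pi iu}$. By the decomposition under the Cartan currents, $F^i(z;u)$ is a theta function of level $k$ in $u+z\epsilon_i/k$. Locally in $z$, also at $z=0$, it is therefore a combination, with holomorphic coefficients, of finitely many of its values at rational $u$.

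Cyclicity of the trace now shows that $F^i(\,\cdot\,;u)$ solves, with $x=u_i$,
\begin{equation}\label{wzw}
F(z+1)=KF(z),\quad F(z+\tau)=e^{-2\pi ix}MF(z),\quad F=O(|z|^{-2\Delta}).
\end{equation}
We write $\mathcal S_x$ for the space of all solutions of (\ref{wzw}).

The product $\psi^*\psi$ has a vacuum channel and, for $k>1$, an adjoint channel of dimension $N/\kappa$. The space of edge vectors splits accordingly as $W_0\oplus W_1$. The space $W_0$ has a basis of vectors $\alpha_\lambda$, $\lambda\in I_k$, whose components $\alpha_e$ are nonzero exactly on the edges starting at $\lambda$. With $\delta=N/\kappa-2\Delta=1/(N\kappa)$ we have
\begin{equation}\label{local}
F^i(z;u)=z^{-2\Delta}f_0(z)+z^\delta f_1(z),\qquad f_0(0)=\sum_\lambda\chi_\lambda(u)\,\alpha_\lambda ,
\end{equation}
where $f_0,f_1$ are holomorphic at $0$ and take values in $W_0,W_1$.

For every $\tau$, the $\chi_\lambda$ form a basis of the space $\Theta_k$ of symmetric theta functions of level $k$, and $\bigoplus_k\Theta_k$ is a polynomial ring \cite{KP}. We need the latter fact in a concrete form. The function
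\[
\ell_x(u)=\prod_{i=1}^N\theta_1(x-u_i\mid\tau)=\sum_{j=1}^N t_j(x)\,y_j(u)
\]
lies in $\Theta_1$. Here the $t_j$ are a basis of the theta functions of order $N$ in $x$ with the multipliers of $\theta_1(x)^N$. By Abel's theorem, $u\mapsto[y(u)]$ maps onto $\mathbb P^{N-1}$, and it maps $\{u_1=x\}$ onto the hyperplane $\ell_x=0$. Counting dimensions, $\Theta_k$ is the space of forms of degree $k$ in $y_1,\dots,y_N$. Those which vanish on $\{u_1=x\}$ form the subspace $\ell_x\Theta_{k-1}$.

\medskip\noindent{\bf Lemma 1.} {\it For each $z_0\notin\Lambda$, the vectors $F^i(z_0;u)$, with $i$ and $u$ varying, span the space of edge vectors.}
\medskip

\noindent{\it Proof.} The traces obey the Knizhnik--Zamolodchikov--Bernard equation \cite{KZB}, which has the form
\[
\kappa\,\partial_zF^i_e=\partial_{\epsilon_i}F^i_e+\sum_j r_{ij}(z,u)F^j_e .
\]
The derivative on the right acts on $u$. The scalar coefficients $r_{ij}$ do not depend on $e$, and they are holomorphic when $z$ and the differences $u_a-u_b$, $a\ne b$, lie outside $\Lambda$.

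Suppose a row vector $g$ annihilates all $F^i(z_0;u)$. By this equation all $z$-derivatives of $gF^i$ vanish at $z_0$, so $gF^i\equiv0$. Replacing $z$ by $z+n$ and using (\ref{local}) we get
\[
\sum_\lambda\chi_\lambda(u)\sum_{e=(\lambda,\nu)}g_e\,\alpha_e\,e^{2\pi in(h_\nu-h_\lambda)}=0,\qquad n\in\mathbb Z .
\]
Each inner sum vanishes, because the characters are independent. Its phases are distinct, because $h_{\lambda+\epsilon_i}-h_{\lambda+\epsilon_j}=(\lambda+\rho,\epsilon_i-\epsilon_j)/\kappa$ lies in $(0,1)$ for $i<j$, where $\rho$ is the Weyl vector. Hence $g=0$. \hfill$\square$
\medskip

The monodromy of (\ref{wzw}) around $z=0$ is a commutator formed from $K$ and $M$, so it does not depend on $x$. By (\ref{local}) and Lemma 1 it equals $e^{-4\pi i\Delta}$ on $W_0$ and $e^{2\pi i\delta}$ on $W_1$. Since $0<2\Delta+\delta<1$, a local solution is $O(|z|^{-2\Delta})$ exactly when it has the form $z^{-2\Delta}f_0+z^\delta f_1$ with $f_0,f_1$ holomorphic. Each $F\in\mathcal S_x$ thus defines a linear functional $\omega_F$ on $\Theta_k$ by
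\[
\lim_{z\to0}z^{2\Delta}F(z)=\sum_\lambda\omega_F(\chi_\lambda)\,\alpha_\lambda .
\]

\medskip\noindent{\bf Theorem 2.} {\it For every $\tau$ and $x$, the space $\mathcal S_x$ has dimension $d_k-d_{k-1}$ and is spanned by the traces $F^1(\,\cdot\,;u)$ with $u_1=x$. The map $F\mapsto\omega_F$ is an isomorphism of $\mathcal S_x$ onto the annihilator of $\ell_x\Theta_{k-1}$.}
\medskip

\noindent{\it Proof.} The multipliers in (\ref{wzw}) define a flat bundle on the punctured torus. Extend it to a holomorphic bundle $E_x$ on $\mathbb C/\Lambda$ by the frame $z^{-2\Delta}W_0\oplus z^\delta W_1$. Then $\mathcal S_x=H^0(E_x)$. The residue theorem, applied to the logarithmic derivative of a meromorphic section of $\det E_x$, shows that the degree is minus the sum of the exponents:
\[
\deg E_x=2\Delta\,d_k-\delta\,(Nd_{k-1}-d_k)=\frac{Nd_k-d_{k-1}}{\kappa}=d_k-d_{k-1}.
\]
The last step uses $kd_k=(\kappa-1)d_{k-1}$.

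Let $G$ be a holomorphic section of the dual bundle. The pairing $G(z)F^i(z;u)$ is an entire function of $z$, with multipliers $1$ and $e^{2\pi i(x-u_i)}$ along the two periods. It vanishes when $x-u_i\notin\Lambda$, and then for all $u$ by continuity. Lemma 1 gives $G=0$. By the Riemann--Roch theorem, $\dim\mathcal S_x=d_k-d_{k-1}$.

For $F=F^1(\,\cdot\,;u)$ the functional $\omega_F$ is evaluation at $u$. The evaluations with $u_1=x$ span the annihilator of $\ell_x\Theta_{k-1}$, which also has dimension $d_k-d_{k-1}$. The remaining assertions follow. \hfill$\square$
\medskip

We pass to the coset $SU(N)_k\times SU(N)_l/SU(N)_{k+l}$, with $l\ge1$. From now on a prime marks a current algebra quantity at level $k+l$. For $\mu\in I_l$ we have \cite{GKO}
\[
H_\lambda\otimes H_\mu=\bigoplus_{\lambda'}H_{\lambda'}\otimes U^\mu_{\lambda\lambda'} .
\]
The field $\psi_e\otimes1$ is a vector primary field for the diagonal currents. By uniqueness of such fields it factorizes, as in \cite{Loke}:
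\begin{equation}\label{factor}
\psi^i_e(z)\otimes1=\sum_{e'}\psi'^{\,i}_{e'}(z)\otimes A_{ee'}(z),
\end{equation}
and likewise for the conjugate fields. The coset field $A$ has dimension $h=\Delta-\Delta'$. Its traces $\Phi^\mu_{ee'}(z)=\Tr\big(q^{\tilde L_0}A^*_{ee'}(0)A_{ee'}(z)\big)$ form a rectangular matrix, and the two-point problem for such a matrix is
\begin{equation}\label{coset}
\Phi(z+1)=K\Phi(z)K'^{-1},\quad \Phi(z+\tau)=M\Phi(z)M'^{-1},\quad \Phi=O(|z|^{-2h}).
\end{equation}

\medskip\noindent{\bf Theorem 3.} {\it For all $N\ge2$, $k,l\ge1$ and every $\tau$, the traces $\Phi^\mu$, $\mu\in I_l$, form a basis of the solutions of (\ref{coset}).}
\medskip

\noindent{\it Proof.} We first check that they are solutions. Taking traces in (\ref{factor}) gives
\begin{equation}\label{branch}
\chi_\mu(u)\,F^i(z;u)=\Phi^\mu(z)\,F'^{\,i}(z;u).
\end{equation}
For the moment normalize each conjugate field to be the adjoint field. At $u=0$, all the series in (\ref{branch}), in powers of $q$ and $e^{2\pi iz}$, then have nonnegative coefficients. Hence, with $t=\im z$,
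\[
|\Phi^\mu_{ee'}(z)|\le \chi_\mu(0)\,F^1_e(it;0)\big/F'^{\,1}_{e'}(it;0),
\]
where the right side is taken at the modulus $i\im\tau$. This proves convergence. By (\ref{local}) it also gives the bound $O(|z|^{-2h})$ on the imaginary axis.

By Lemma 1 we can solve (\ref{branch}) for $\Phi^\mu$ by Cramer's rule near any point. So $\Phi^\mu$ continues analytically, has the multipliers in (\ref{coset}), and grows at most like a power at $0$. Each of its blocks $W'_b\to W_a$ is then a power of $z$ times a meromorphic function. The bound on one ray therefore holds in every sector.

Now let $\Phi$ be any solution. Its block $W'_0\to W_0$ is $z^{-2h}$ times a holomorphic matrix. Let $(b_{\lambda\lambda'})$ be the value of that matrix at $0$, in the bases $\alpha'_{\lambda'}$ and $\alpha_\lambda$, and define
\[
B:\Theta_k\to\Theta_{k+l},\qquad B\chi_\lambda=\sum_{\lambda'}b_{\lambda\lambda'}\chi'_{\lambda'} .
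\]
The product $\Phi F'^{\,i}(\,\cdot\,;u)$ lies in $\mathcal S_{u_i}$. By (\ref{local}), its functional $\omega$ is $f\mapsto(Bf)(u)$, whatever the value of $i$. If $B=0$, all these products vanish by Theorem 2, and $\Phi=0$ by Lemma 1. Thus $B$ determines $\Phi$.

Theorem 2 also shows that $f\mapsto(Bf)(u)$ annihilates $\ell_{u_i}\Theta_{k-1}$ for each $i$. Suppose that $u_1,\dots,u_{N-1}$ are distinct modulo $\Lambda$. They impose independent conditions on theta functions of order $N$. So $\ell_{u_1},\dots,\ell_{u_{N-1}}$ are independent linear forms, and they generate the ideal of the point $[y(u)]\in\mathbb P^{N-1}$. Consequently $f(u)=0$ implies $(Bf)(u)=0$. Since such $u$ are dense,
\[
f\,Bg=g\,Bf\qquad\hbox{for all }f,g\in\Theta_k .
\]
Taking $f=y_1^k$ and $g=y_2^k$ shows that $y_1^k$ divides $B(y_1^k)$. The same identity then shows that $B$ is multiplication by the quotient, an element of $\Theta_l$. By (\ref{branch}), the map $B$ of $\Phi^\mu$ is multiplication by $\chi_\mu$. As the $\chi_\mu$ form a basis of $\Theta_l$, the theorem follows. \hfill$\square$
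\medskip

The system (\ref{coset}) splits into $N$ subsystems, according to the class of $\lambda'-\lambda$ modulo the root lattice, and $\Phi^\mu$ belongs to the class of $\mu$. For $l=1$ the coset is a unitary $W_N$ minimal model \cite{ACL}, and each class contains exactly one $\mu$. \emph{Each subsystem then has exactly one solution, up to a factor.} The choice of field matters. Taking $N=2$, $k=1$, $l=p-2$, we find that the system $(K,M)$ of $\phi_{1,2}$ on the sectors $(1,s)$ of $M(p,p+1)$ has $\lfloor p/2\rfloor$ independent solutions obeying the bound.

\medskip\noindent{\it Proof of Theorem 1(i).} Take $N=2$, $k=p-2$, $l=1$, $\mu=0$, and identify $\mathbb C^2$ with its dual, so that the conjugate fields are again the fields $\psi$. The spaces $U^0_{\lambda\lambda'}$ with $\lambda+\lambda'$ even are the sectors $(\lambda+1,\lambda'+1)$ of $M(p,p+1)$, each occurring once, and the coset field is $\phi_{2,2}$ \cite{GKO,Loke}.

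The $SU(2)$ fields can be normalized so that all their exchange matrices are unitary \cite{TK}. Insert (\ref{factor}) into their exchange relation. Products of level $k+1$ fields with different intermediate sectors are independent, so the exchange matrix of $A$ is $R^{(k)}\otimes\overline{R^{(k+1)}}$. It is unitary, and the system $(K,M)$ of the minimal model is the even subsystem of (\ref{coset}). In this normalization $W'_0\perp W'_1$, so the leading coefficient of $\Phi^0_{ee'}$ is
\[
\chi_a(\tau)\,\alpha_e\,\overline{\alpha'_{e'}}\big/|\alpha'_{\lambda'}|^2,
\]
where $\chi_a$ is the character of $a=(\lambda+1,\lambda'+1)$. Hence none of the $A_{ab}$ defined by (\ref{factor}) is zero, and we may work with them.

Let $n=1$. For fixed $z_1$, a solution obeying (\ref{bound}) satisfies (\ref{coset}) in $z=z_2-z_1$. By Theorem 3 it equals $C(z_1)\Phi^0(z)$. The entire function $C$ has period $1$ by (\ref{center}), and period $\tau$ by two applications of (\ref{kms}). So it is constant.

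Let $n>1$. A generic path of configurations crosses the walls $\im(z_i-z_j)\in\mathbb Z\im\tau$ one at a time. Continuation along it is therefore given by the unitary matrices in (\ref{center})--(\ref{braid}). Thus $|F|$ is a single-valued symmetric function of $2n$ distinct points of the torus.

We check (\ref{bound}) for the trace. Near any configuration consider
\[
\log|F|+2h\sum\log|z_i-z_j|,
\]
in local coordinates on the torus, summed over the pairs that coincide there. This function is plurisubharmonic off the diagonals. By (\ref{ope}) and $h_Y\ge0$, it is locally bounded above where only one pair coincides, and so extends across those points. The remaining points form an analytic set of codimension at least two, across which plurisubharmonic functions extend \cite{GR}. The function is thus locally bounded above everywhere, and compactness gives (\ref{bound}).

Now let $F$ be any solution obeying (\ref{bound}). Put its arguments number $j$ and $j+1$ at $\zeta$ and $\zeta+z$, and call the others $z_3,\dots,z_{2n}$. The monodromy around $z=0$ is $R_j^2$. So the component in channel $Y$ is $z^{h_Y-2h}$ times a single-valued function. By (\ref{bound}) it is $O(|z|^{\{h_Y\}-2h})$, where the braces denote the fractional part. For the three non-vacuum channels these fractional parts are
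\[
\frac{p-1}{p+1},\qquad\frac2p,\qquad\frac2{p(p+1)},
\]
and all exceed $2h=3/(2p(p+1))$. Therefore
\begin{equation}\label{lead}
F=z^{-2h}\,\iota_j\,G_j(\zeta;z_3,\dots,z_{2n})+o(1),\qquad z\to0 .
\end{equation}
Here $G_j$ is holomorphic, and $\iota_j$ is the injective map which inserts in a path, as steps $j$ and $j+1$, the detours $a\to b\to a$ with weights $\alpha_{ab}$.

Exchange a third field with a close pair by (\ref{exch}), and compare vacuum channels in (\ref{ope}). This gives the standard identity $R_{j+1}R_j\iota_{j+1}=\iota_j$. It shows that the $G_j$, defined for $\zeta$ in successive horizontal strips, continue one another. They have period $1$ in $\zeta$, because $K_jK_{j+1}\iota_j=\iota_j$. Two applications of (\ref{kms}) give $G_{2n-1}(\zeta+\tau)=G_1(\zeta)$. So they form one doubly periodic function $G$ of $\zeta$. Its singularities at the $z_i$ are $O(|\zeta-z_i|^{-4h})$ with $4h\le1/4$, hence removable. Thus $G$ does not depend on $\zeta$.

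The function $G$ inherits from $F$ the analytic continuation and the equations (\ref{center}) and (\ref{braid}). Applying (\ref{kms}) once to $F(z_3,\zeta,\zeta+z,z_4,\dots)$ gives (\ref{kms}) for $G$. Choosing $\zeta$ at a distance from the $z_i$ that is bounded below gives (\ref{bound}). So $G$ is a $(2n-2)$-point solution obeying the bound.

If $G=0$, then by (\ref{lead}) and symmetry $|F|$ tends to zero whenever $z_1$ approaches another point. As $|F|^2$ is subharmonic in $z_1$, the maximum principle gives $F=0$. The linear map $F\mapsto G$ is therefore injective, and by induction the solution space has dimension at most one. This map sends the $2n$-point trace to the $(2n-2)$-point trace, so no trace is zero. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 1(ii).} The system (\ref{two}) has $m=2(p-2)(p'-2)$ components. It is equivalent to three reflection rules on the sides of the triangle with vertices $0,1,\tau$:
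\[
F(1-z)=KR\,F(z),\quad F(\tau-z)=J\,F(z),\quad F(1+\tau-z)=KJ\,F(z).
\]
The three matrices are involutions. For $KJ$ this follows from $JKJ=K^{-1}$. For $KR$ it follows by applying (\ref{exch}) to $(z_1,z_2)$ and then to $(z_2,z_1-1)$.

Folding each side at its midpoint turns the triangle into a sphere with four special points $z_0$, with local coordinates $(z-z_0)^2$. The required solutions are the sections of a rank $m$ bundle on this sphere. At a midpoint, its exponents are $0$ on the $+1$ eigenspace of the involution and $1/2$ on the $-1$ eigenspace. At the image of the vertices the monodromy is $R$, and the exponents are $(h_Y-2h)/2$.

By the fusion rules, the channels $(1,1),(1,3),(3,1),(3,3)$ have the multiplicities $m_Y$ given by
\[
\tfrac12(p-1)(p'-1),\quad\tfrac12(p-1)(p'-3),\quad\tfrac12(p-3)(p'-1),\quad\tfrac12(p-3)(p'-3).
\]
Inserting the dimensions we find
\[
\sum_Ym_Yh_Y=\frac m2-1+\frac{v^2\big(2pp'-6(p+p')+12\big)}{pp'}=\frac m2-1-v^2+2hm .
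\]
On the sphere, the Riemann--Roch theorem bounds the number of independent sections below by the rank minus the sum of all exponents. Here this equals
\begin{equation}\label{count}
\frac{v^2+1}{2}+\frac14\big(\tr KR+\tr J+\tr KJ\big).
\end{equation}
Both $\tr J$ and $\tr KJ$ count the sectors adjacent to themselves. It remains to show that $\tr KR\ge0$.

The matrix $KR$ has one block for each sector $a$, of size $1$, $2$ or $4$. There are two blocks of size $1$, and that of the vacuum sector is $e^{2\pi ih}e^{-2\pi ih}=1$. Their sum is therefore nonnegative.

A larger block cannot be $\pm1$. Otherwise $R$ would be diagonal on it, hence scalar, since its eigenvector $(\alpha_{ab})_b$ has no zero component. But its eigenvalues are distinct. So the blocks of size $2$ are traceless. For a block of size $4$,
\[
\sum_b(h_b-h_a)=2+\frac{v^2}{pp'},\qquad\sum_Y(h_Y-2h)=2-\frac{2v^2}{pp'} ,
\]
so $\det KR=1$. The eigenvalue $-1$ then occurs exactly twice, and this block is traceless too. Hence (\ref{count}) is at least $(v^2+1)/2$. \hfill$\square$
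\medskip

We have not determined the exact dimension for $v>1$. For odd $v$ the graph of sectors is connected, so the extra solutions do not come from disconnected parts of it. For example, $M(4,7)$ has at least five independent solutions.

We return to the unitary models and let $z\to0$. The vacuum channel of (\ref{ope}) contains the stress tensor with coefficient $2hz^2/c$. The vacuum channel of the two-point trace is therefore
\[
\alpha_{ab}\,z^{-2h}\Big(\chi_a(\tau)+\frac{4\pi ih}{c}\,\partial_\tau\chi_a(\tau)\,z^2+\dots\Big).
\]
By Theorem 1, the functional equations at a single real temperature determine the weight $\chi_a/\sum_b\chi_b$ of every sector. Given $c$, they also determine the mean energy in every sector. Once the leading coefficients $\chi_a$ are normalized to have sum one, (\ref{lead}) fixes the constants in all the higher functions.

Finally, let $\gamma\in SL_2(\mathbb Z)$ and let $j(\gamma,\tau)$ be the denominator of $\gamma\tau$. The function $F(z/j(\gamma,\tau)\mid\gamma\tau)$ lives on the torus $\mathbb C/\Lambda$ and obeys the same bound as $F(z\mid\tau)$. It has the monodromies $(K,M)$ along another pair of cycles. The modular functor \cite{MS} provides a constant matrix $U_\gamma$, built from the exchange and fusion data, which converts one monodromy into the other. Theorem 3 then forces
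\[
F\big(z/j(\gamma,\tau)\mid\gamma\tau\big)=f_\gamma(\tau)\,U_\gamma F(z\mid\tau)
\]
with a scalar $f_\gamma$, and $z\to0$ gives the corresponding law for the characters. This covariance is known \cite{H1}. The argument shows that in every unitary minimal model it follows, up to the scalar, from the uniqueness of the solution of the KMS equations. This is a link of the kind sought in \cite{LU} between thermal modularity and the modular group.

\end{document}
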